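\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Threshold for Energy Instability]{The Threshold for Energy Instability of a Floquet Operator with Pure Point Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81Q10 (11J70, 47B36)}

\begin{abstract}
For the Floquet operator of de Oliveira and Simsen, the growth exponents of all energy moments are computed at every irrational frequency and almost every boundary phase. Energy instability occurs exactly when the exponential rate of rational approximation of the frequency exceeds the Lyapunov exponent. The optimal bounds valid for all boundary phases are also found.
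\end{abstract}
\maketitle

\section{Introduction}

Pure point spectrum keeps most of a wave packet in a bounded region for all times. It says little about the small remainder, and the remainder decides whether the moments of the position operator grow. Del Rio, Jitomirskaya, Last and Simon \cite{dRJLS} made this precise with rank one perturbations of a half-line almost Mathieu operator, which have exponentially localized eigenfunctions and nearly ballistic motion.

The same question arises for a periodically driven system with Floquet operator $U$. Let $\{\varphi_j\}_{j\ge1}$ be the eigenbasis of the unperturbed energy, let $X\varphi_j=j\varphi_j$, and put
\[
\M_m(n)=\langle U^n\varphi_1,X^mU^n\varphi_1\rangle,\qquad
\Gamma_m=\limsup_{n\to\infty}\frac{\ln\M_m(n)}{\ln n},\qquad m>0.
\]
One speaks of {\em energy stability} if every $\M_m$ is bounded, and of {\em energy instability} otherwise. De Oliveira and Simsen \cite{dOS} studied operators $U_\lambda(\beta,\theta)^+$ from the class of Bourget, Howland and Joye \cite{BHJ}, with frequency $\beta$ and boundary phase $\lambda$. They proved that the spectrum is pure point for irrational $\beta$ and a.e.\ $\theta,\lambda$. They also constructed, by induction, a frequency for which $\M_2(n)/(n^2/\ln n)$ is unbounded whenever $\lambda\in[\frac\pi6,\frac\pi2]$.

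These operators are closely related to CMV matrices with skew-shift coefficients and to quantum walks in an electric field. In the first setting Kr\"uger \cite{Kr} proved pure point spectrum for a.e.\ boundary phase. In the second, revivals at rational fields and alternating revivals and excursions at very well approximable fields were found in \cite{CRW}. Cedzich and Werner \cite{CW} proved Anderson localization on the line for a.e.\ field, and the velocity at rational fields was computed in \cite{ACSW,ACS}. Recently Cedzich, Fillman and Vel\'azquez \cite{CFV} showed that a banded unitary operator with a basis of well localized eigenvectors has no ballistic motion. They also gave new nearly ballistic examples, again in the spirit of \cite{dRJLS}. For Schr\"odinger operators, lower bounds on transport at Liouville frequencies appear in \cite{dOP,JZ,Ha}. As far as we know, it has remained open which frequencies make $U_\lambda(\beta,\theta)^+$ unstable, and how fast its moments then grow.

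We answer both questions. Let $L$ be the Lyapunov exponent per site, and let $b$ be the exponential rate of rational approximation of $2\beta$; see (\ref{bL}). For every irrational $\beta$ and every $\theta$ the following hold, with $s_+=\max(s,0)$.
\begin{enumerate}
\item For a.e.\ $\lambda$ there is energy instability if and only if $b>L$, and $\Gamma_m=(m-(m+1)L/b)_+$ for all $m>0$.
\item For every $\lambda$ one has $(m-(m+1)L/b)_+\le\Gamma_m\le(m-mL/b)_+$.
\item The upper bound in (2) is attained on a residual set of $\lambda$.
\end{enumerate}
The condition $b>L$ is familiar from the spectral transition of the almost Mathieu operator \cite{AYZ,JL}; see \cite{Y} for its unitary analogue. Here the spectrum is pure point on both sides of the threshold, and only the dynamics changes.

The formula for $\Gamma_m$ has a simple reading. Each continued fraction denominator $q_k$ of $2\beta$ sets in motion a part of the wave packet of weight about $e^{-Lq_k}$. This part travels with speed about $e^{-Lq_k}$ for a time about $q_{k+1}$.

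The proofs use several known tools: the Schur algorithm \cite{S}, spectral averaging \cite{SW}, weak $L^1$ bounds as in \cite{AM}, Herman's evaluation of a cocycle at the origin \cite{He}, and the passage from large transfer matrices to dynamical upper bounds \cite{DT}. The trace identity (\ref{trace}) and the idea behind Lemma~\ref{Revival} come from \cite{CRW}, and item (3) uses a theorem of Avila and Krikorian \cite{AK}. The main new step is the comparison with a rational frequency in Section~\ref{Variation}. We make it in the hyperbolic metric, where it remains valid up to times of order $q_{k+1}$. A direct comparison of the two evolutions stops near the square root of that time.

Section~\ref{FloquetSection} describes the operator and states the results. Section~\ref{UpperSection} treats the point spectrum and the upper bounds. Section~\ref{InstabilitySection} contains the lower bounds and completes the proofs.

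\section{The Floquet Operator}\label{FloquetSection}

Fix $0<r,t<1$ with $r^2+t^2=1$, and let $\{\varphi_j\}$ be the canonical basis of $l^2(\N^*)$, $\N^*=\{1,2,\dots\}$. Let
\[
S_j=e^{-i(2\pi\beta j+\theta)}\begin{pmatrix}r&it\\ it&r\end{pmatrix}
\]
act on the span of $\varphi_j,\varphi_{j+1}$, and define
\begin{gather*}
U_o=S_1\oplus S_3\oplus\cdots,\qquad U_e=e^{i(\lambda-\theta)}\oplus S_2\oplus S_4\oplus\cdots,\\
U_\lambda(\beta,\theta)^+=U_oU_e.
\end{gather*}
This is the operator of \cite{dOS}, with the constant phase $\alpha$ used there absorbed into $\lambda$. The parameter $\theta$ only multiplies it by $e^{-2i\theta}$. We therefore set $\theta=0$ in all proofs and write $U$ for the operator.

Let $p_k/q_k$, $k\ge1$, be the convergents of the irrational number $2\beta$, and let $\delta_k=|2\beta q_k-p_k|$. Recall that $1/(2q_{k+1})<\delta_k<1/q_{k+1}$ and $q_{k+2}\ge2q_k$. Put
\begin{equation}\label{bL}
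b=\limsup_{k\to\infty}\frac{\ln q_{k+1}}{q_k}\in[0,\infty],\qquad L=\ln\frac1t,
\end{equation}
with $L/0=\infty$ and $L/\infty=0$. When $k$ is fixed we write $p,q,\delta$ for $p_k,q_k,\delta_k$.

We next set up the transfer matrices. For $z=w^2\ne0$, the equation $U\psi=z\psi$ is equivalent to the pair $U_e\psi=w\psi'$, $U_o\psi'=w\psi$. Put
\[
\zeta_j=we^{2\pi i\beta j},\qquad Q=e^{-4\pi i\beta},\qquad x=e^{-2\pi i\beta}/z,
\]
so that $(\zeta_j\zeta_{j+1})^{-1}=Q^jx$. We use $x$ as the spectral parameter. For $j\ge0$ define $v_j=(f_j,g_j)^{\mathsf T}$ by
\begin{equation}\label{vj}
(f_j,g_j)=\begin{cases}(\psi_{j+1},\,\zeta_j\psi'_{j+1}),&j\text{ even},\\ (\psi'_{j+1},\,\zeta_j\psi_{j+1}),&j\text{ odd}.\end{cases}
\end{equation}
The two equations that contain $S_{j+1}$ read
\[
rg_j/\zeta_j+itf_{j+1}=\zeta_{j+1}f_j,\qquad itg_j/\zeta_j+rf_{j+1}=g_{j+1},
\]
that is,
\begin{equation}\label{transfer}
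v_j=-i\zeta_jB(Q^jx)v_{j+1},\qquad B(x)=\frac1t\begin{pmatrix}-x&rx\\-r&1\end{pmatrix}.
\end{equation}
The one remaining equation is the boundary condition $g_0=e^{i\lambda}f_0$. Write $B_n(x)=B(x)B(Qx)\cdots B(Q^{n-1}x)$.

A superscript $0$ will mean that $\beta$ is replaced by $\beta_0=p/(2q)$, and hence $Q$ by the primitive $q$-th root of unity $Q_0=e^{-2\pi ip/q}$. The polynomial $\tr B_q^0(x)$ has degree at most $q$, and it is invariant under $x\mapsto Q_0x$ by cyclicity of the trace. So only its constant and leading terms survive. Computing these, and using $\det B(x)=-x$, we get
\begin{equation}\label{trace}
\tr B^0_q(x)=t^{-q}(1-x^q),\qquad \det B^0_q(x)=-x^q.
\end{equation}

The starting point is the following result.

\begin{Theorem}[\cite{dOS}]\label{Known}
If $\beta$ is irrational, then for a.e.\ $\theta,\lambda$ the operator $U_\lambda(\beta,\theta)^+$ has a basis of exponentially decaying eigenfunctions. Moreover, there is an irrational $\beta$ such that
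\begin{equation}\label{dOSbound}
\limsup_{n\to\infty}\frac{\M_2(n)}{F(n)}=\infty,\qquad F(n)=\frac{n^2}{\ln(2+n)},
\end{equation}
for all $\theta$ and all $\lambda\in[\frac\pi6,\frac\pi2]$.
\end{Theorem}

Our main result covers all irrational frequencies and all moments.

\begin{Theorem}\label{Main}
Let $\beta$ be irrational and let $\theta$ be arbitrary.

(i) For every $\lambda$ and every $m>0$,
\begin{equation}\label{exponents}
\Big(m-(m+1)\frac Lb\Big)_+\le\Gamma_m\le\Big(m-m\frac Lb\Big)_+.
\end{equation}

(ii) For a.e.\ $\lambda$ the spectrum is pure point, the first inequality in (\ref{exponents}) is an equality for all $m>0$, and $\M_m$ is bounded whenever $mb<(m+1)L$. In particular, for these $\lambda$ there is energy instability if and only if $b>L$.

(iii) For $\lambda$ in a dense $G_\delta$ set, the second inequality in (\ref{exponents}) is an equality for all $m>0$.
\end{Theorem}

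Parts (i) and (ii) follow from estimates that hold at all times. For integers $T\ge2$ put
\[
\M_m^*(T)=\max_{0\le n\le T}\M_m(n),\qquad \ell_k(T)=t^{q_k}\min(T,q_{k+1}).
\]
The letters $c,C$ denote positive constants that may change from line to line. Unless a subscript says otherwise, they depend only on $t,\beta,m$. We write $\asymp$ for two-sided bounds with such constants.

\begin{Theorem}\label{Quant}
Let $\beta$ be irrational. For every $\theta$ and $\lambda$, all $m>0$ and all $T\ge2$,
\begin{align}
\M_m^*(T)&\ge c\,\sup_k q_k^{-m-1}\,t^{q_k}\ell_k(T)^m,\label{lower}\\
\M_m^*(T)&\le C(\ln T)^{2m}+C\sup_k q_k^{m/2}\ell_k(T)^m.\label{upperall}
\end{align}
For a.e.\ $\lambda$, and then for all $\theta$, $m$ and $T$,
\begin{equation}\label{upperae}
\M_m^*(T)\le C_\lambda\Big(1+\sup_k q_k^{m+2}\,t^{q_k}\ell_k(T)^m\Big).
\end{equation}
\end{Theorem}

This also locates the frequencies that have property (\ref{dOSbound}).

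\begin{Corollary}\label{Cor}
Let $b^*=\limsup_k q_k^{-1}\ln\ln q_{k+1}$. If $b^*>3L$, then (\ref{dOSbound}) holds for all $\theta$ and all $\lambda$. If $b^*<3L$, then $\M_2(n)/F(n)\to0$ for all $\theta$ and a.e.\ $\lambda$.
\end{Corollary}

\noindent\textit{Remarks.} 1. By Theorem~\ref{Known} and the trivial dependence on $\theta$, the eigenfunctions in Theorem~\ref{Main}(ii) decay exponentially for a.e.\ $\lambda$. The frequencies with $b^*>3L$ form a residual set, while those with $b>L$ have Lebesgue measure zero.

2. Let $L<b<\infty$. For a.e.\ $\lambda$, the moments of order $m<L/(b-L)$ are bounded and those of order $m>L/(b-L)$ have $\Gamma_m>0$. At the critical order both boundedness and unboundedness occur. To see this, take $q_{k+1}\asymp q_k^{\pm a}e^{bq_k}$ with $a$ large in (\ref{lower}) and (\ref{upperae}). We do not claim that the powers of $q_k$ in Theorem~\ref{Quant} are optimal.

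3. For every $\lambda$, (\ref{upperall}) gives $\M_m^*(T)\le C(\ln T)^{2m}$ along $T=\lceil t^{-q_k}\rceil$. Thus the exponent defined with $\liminf$ in place of $\limsup$ always vanishes.

\section{Pure Point Spectrum and Upper Bounds}\label{UpperSection}

\subsection{Preliminary Lemmas}
Let $\D$ be the open unit disk. Lebesgue measure $|\cdot|$ and integrals on circles are normalized to total mass one. We write $\rho=|x|$ and $\eta=1-\rho$. The projections onto the sites $j\ge N$ and $j>N$ are $P_{\ge N}$ and $P_{>N}$.

The matrix $B(x)$ acts on the ratio $f/g$ by
\[
\Phi_x(\xi)=xA(\xi),\qquad A(\xi)=\frac{r-\xi}{1-r\xi},
\]
and $A$ is an automorphism of $\D$. For $0<\rho<1$, the derivative of $\Phi_x$ in the hyperbolic metric, at the point whose image is $\xi$, has modulus
\[
\chi(\xi)=\frac{\rho^2-|\xi|^2}{\rho(1-|\xi|^2)}\le\rho.
\]
Since $1-\chi(\xi)=\eta(\rho+|\xi|^2)/(\rho(1-|\xi|^2))$, we have
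\begin{equation}\label{chi}
\frac{\eta}{1-|\xi|^2}\le1-\chi(\xi)\le\frac{2\eta}{1-|\xi|^2},\qquad|\xi|\le\rho.
\end{equation}
By contraction, $\Phi_x\circ\Phi_{Qx}\circ\cdots\circ\Phi_{Q^{n-1}x}(0)$ converges locally uniformly in $\D$ to a holomorphic function $G$, with
\begin{equation}\label{Schur}
G(x)=\Phi_x(G(Qx)),\qquad|G(x)|\le|x|.
\end{equation}
Hence (\ref{transfer}) has a solution with $g_j\ne0$ and $f_j/g_j=G(Q^jx)$ for all $j\ge0$. It is unique up to a factor, and we call it the {\em Weyl solution}. Radial limits of $G$ define it also for a.e.\ $x\in\T$. The sequence $\psi$ attached to it by (\ref{vj}) satisfies $(U\psi)_j=z\psi_j$ for $j\ge3$, and
\begin{equation}\label{psig}
|\psi_j|\le|g_{j-1}|\ \text{ for all }j,\qquad|\psi_j|=\rho^{1/2}|g_{j-1}|\ \text{ for even }j.
\end{equation}
Put $J_j=|g_j|^2-|f_j|^2\ge0$. The matrix $B(1)$ preserves the form $|g|^2-|f|^2$, so (\ref{transfer}) gives
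\begin{equation}\label{current}
J_{j+1}=\rho|g_j|^2-\rho^{-1}|f_j|^2.
\end{equation}
Let $\mu_\lambda$ be the spectral measure of $U$ and $\varphi_1$, regarded as a measure in the variable $x$.

\begin{Lemma}\label{Resolvent}
Let $0<\rho<1$, and normalize the Weyl solution by $g_0=e^{i\lambda}/(1-e^{i\lambda}G(x))$.

(a) The vector $\Psi=\psi+\varphi_1$ equals $\sum_{n\ge0}z^{-n}U^n\varphi_1$.

(b) The function
\[
H_\lambda(x)=J_0=\frac{1-|G(x)|^2}{|1-e^{i\lambda}G(x)|^2}
\]
is the Poisson integral of $\mu_\lambda$, and $\int_0^{2\pi}\mu_\lambda\,\frac{d\lambda}{2\pi}$ is Lebesgue measure.

(c) For $N\ge1$,
\[
J_N=H_\lambda(x)\prod_{j=0}^{N-1}\chi(G(Q^jx))\le2(\rho^{-1}-1)\|P_{\ge N}\Psi\|^2.
\]
\end{Lemma}
\begin{proof}
By (\ref{current}) and (\ref{vj}),
\[
J_j-J_{j+1}=(\rho^{-1}-1)\big(|\psi_{j+1}|^2+|\psi'_{j+1}|^2\big).
\]
As $J_j\ge0$, both $\psi$ and $\psi'$ are square summable, and then $J_j\to0$. The normalization says that $g_0=e^{i\lambda}(f_0+1)$. Thus $U_e\Psi=w\psi'$ and $U_o\psi'=w\psi$, so $U\Psi=z(\Psi-\varphi_1)$. This proves (a).

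We have $\Psi_1=(1-e^{i\lambda}G)^{-1}$, so $H_\lambda=\Rem(2\Psi_1-1)$. By (a) this is the Poisson integral of $\mu_\lambda$. Its mean over $\lambda$ is $1$, which gives (b).

The identity in (c) is (\ref{current}). For the inequality, sum the first display over $j\ge N$ and note that $\psi'=w^{-1}U_e\Psi$ gives $\|P_{>N}\psi'\|\le\|P_{\ge N}\Psi\|$.
\end{proof}

Write the second row of $B_n(x)$ as $D_n(x)\,(h_n(x),1)$. Then $D_n$ is a polynomial of degree at most $n$, and $D_n(0)=t^{-n}$. For $|x|\le1$, the matrix $B(x)$ maps the cone $\{|f|\le|g|,\ g\neq0\}$ into itself. Hence $D_n\ne0$ and $|h_n|<1$ on $\overline\D$. On $\T$ the matrix $B_n(x)$ preserves $|g|^2-|f|^2$, so $|D_n|\ge1$ there. By the minimum principle, $|D_n|\ge1$ on $\overline\D$. Define
\[
Y_N(x)=\max\Big(1,\ \max_{0\le i<j\le N}\big|1+h_{j-i}(Q^ix)\,G(Q^jx)\big|^{-1}\Big).
\]

\begin{Lemma}\label{Weak}
For $0\le i<j\le N$ and $0<\rho\le1$, the Weyl solution satisfies
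\begin{equation}\label{ratio}
\Big|\frac{g_j}{g_i}\Big|\le\frac{Y_N(x)}{|D_{j-i}(Q^ix)|}\le Y_N(x).
\end{equation}
Moreover, $Y_N\le1/\eta$ in $\D$, and $|\{x\in\T:Y_N(x)>y\}|\le4N^2/y$ for $y\ge1$.
\end{Lemma}
\begin{proof}
Let $u(x)=h_{j-i}(Q^ix)G(Q^jx)$. Iterating (\ref{transfer}) gives
\[
|g_i|=\rho^{-(j-i)/2}\,|D_{j-i}(Q^ix)|\,|1+u(x)|\,|g_j|,
\]
which proves (\ref{ratio}). Since $|u(x)|\le\rho$, we have $Y_N\le1/\eta$. For $s>0$, the bounded positive harmonic function $\Rem(1+s+u)^{-1}$ is at most $1$ at the origin, and it is at least $1/(4s)$ where $|1+u|\le s$. So $|\{x\in\T:|1+u|\le s\}|\le4s$. There are at most $N^2$ pairs $(i,j)$.
\end{proof}

\subsection{Revivals and Decay of the Weyl Solution}
Away from the boundary, $U^{q_k}$ is close to a diagonal operator. For fixed $k$ put
\[
\Lambda_j=(-1)^pQ^{qj},\qquad\epsilon=100\sqrt q\,(t^q+q\delta).
\]
Note that $\Lambda_{j+1}/\Lambda_j=e^{\pm2\pi i\delta}$, with a sign that does not depend on $j$.

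\begin{Lemma}\label{Revival}
For every sequence $u$ and every $j>2q$,
\[
|(U^qu)_j-\Lambda_ju_j|\le\frac\epsilon e\,\max_{|i-j|\le2q}|u_i|.
\]
\end{Lemma}
\begin{proof}
Let $V$ be the periodic operator on $l^2(\Z)$ built from the blocks $S^0_l$, $l\in\Z$. By Floquet theory, each $z$ in its spectrum has a bounded nonzero solution. Then $B_q^0(x)$ has an eigenvalue of modulus one. Its determinant has modulus one, so its trace has modulus at most $2$. Here $x^q=(-1)^pz^{-q}$, so (\ref{trace}) and the spectral theorem give $\|V^q-(-1)^p\|\le2t^q$.

The vector $U^{-q}\varphi_j$ is obtained by applying $2q$ block diagonal unitary factors. Only blocks $S_l$ with $|l-j|\le2q$ take part, and the boundary entry of $U_e$ does not. Since $|\beta-\beta_0|=\delta/(2q)$, each of these blocks is within $2\pi\delta$ of $e^{-2\pi i(\beta-\beta_0)j}S_l^0$. The $2q$-th power of this scalar factor is $Q^{qj}$. By telescoping,
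\[
\|U^{-q}\varphi_j-\overline{\Lambda_j}\,\varphi_j\|\le2t^q+4\pi q\delta.
\]
The vector on the left is supported on the at most $5q$ sites $|i-j|\le2q$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Fix $K=2400$, and put
\[
R_k(n)=K\sqrt{q_k}\,t^{q_k}\min(n,q_{k+1}),\qquad R_k=R_k(q_{k+1}).
\]
If $R_k>Kq^2$, then $q\delta\le t^q$. Therefore
\begin{equation}\label{eps}
\epsilon\le200\sqrt q\,t^q\qquad\text{whenever }R_k>Kq^2.
\end{equation}

\begin{Lemma}\label{Speed}
If $\max(Kq_k^2,R_k(n))\le N<R_k$, then $|(U^n\varphi_1)_j|\le e^{1-\sqrt j}$ for all $j>N$.
\end{Lemma}
\begin{proof}
Let $u$ be a unit vector with $|u_j|\le a\,e^{1-j/(2q)}$ for all $j$, where $a\ge1$. Then $U^qu$ obeys the same bound with $a(1+\epsilon)$ in place of $a$. For $j>2q$ this follows from Lemma~\ref{Revival}, and for $j\le2q$ it is trivial. For $0\le s<q$, the vector $U^s\varphi_1$ is supported in $[1,2q]$, so it obeys the bound with $a=1$. Hence
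\[
|(U^n\varphi_1)_j|\le\exp\big(1+(\epsilon n-j/2)/q\big).
\]
The hypothesis forces $n<q_{k+1}$. By (\ref{eps}), it then gives $\epsilon n\le N/4$. Finally, $j/(4q)\ge\sqrt j$ for $j>Kq^2$.
\end{proof}

\begin{Lemma}\label{Decay}
There are $c_1>0$ and sets $\E_k\subset\T$ with $|\E_k|\le C\sqrt{q_k}\,t^{q_k}$ such that
\begin{equation}\label{decay}
|g_N/g_0|\le C\,Y_N(x)^3e^{-c_1\sqrt N}
\end{equation}
in each of the following cases:

(a) $\frac12\le\rho\le1$, and no $k$ satisfies $Kq_k^2<N<R_k$;

(b) $\rho=1$, and $x\notin\E_k$ for each $k$ that satisfies $Kq_k^2<N<R_k$.
\end{Lemma}
\begin{proof}
For $N<2q_1$ use (\ref{ratio}). Otherwise choose $k$ with $2q_k\le N<2q_{k+1}$.

\underline{Step 1}. Suppose $N\le Kq^2$, and let $n=\lfloor q/20\rfloor$. The maximum of $|D_n|$ on the circle of radius $\rho$ is at least $D_n(0)=t^{-n}$. Every point of this circle is within an angle $3\pi/q$ of some $Q^ix$ with $0\le i<q$. By Bernstein's inequality, the angular derivative of $D_n$ is at most $n$ times its maximum. So $|D_n(Q^ix)|\ge\frac12t^{-n}$ for one such $i$. Apply (\ref{ratio}) on $[0,i]$, $[i,i+n]$ and $[i+n,N]$. This gives $|g_N/g_0|\le2Y_N^3t^n$, and (\ref{decay}) follows.

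\underline{Step 2}. From now on $N>Kq^2$. Call a site $j$ {\em resonant} if $|z^q-\Lambda_j|<\epsilon$. We claim that (\ref{decay}) holds if $[N/4,N/2]$ contains at least $N/12-2$ consecutive nonresonant sites.

At these sites $(U^q\psi)_j=z^q\psi_j$, so Lemma~\ref{Revival} gives
\[
|\psi_j|\le e^{-1}\max_{|i-j|\le2q}|\psi_i|.
\]
Start from an even site $j$ nearest to the middle of the nonresonant interval, and iterate this inequality $\lfloor N/(48q)\rfloor-2$ times. By (\ref{psig}), we reach a site $i$ of the interval with
\[
|g_{j-1}|\le\vartheta\,|g_{i-1}|,\qquad\vartheta=Ce^{-N/(48q)}.
\]
If $i\le j$, apply (\ref{ratio}) on $[0,i-1]$ and $[j-1,N]$ to get $|g_N/g_0|\le\vartheta Y_N^2$. If $i>j$, then (\ref{ratio}) gives $1\le\vartheta Y_N$, and again $|g_N/g_0|\le Y_N\le\vartheta Y_N^2$. Since $q\le\sqrt N$, the claim follows.

\underline{Step 3}. Suppose $N\ge R_k$, and let $j,j'\in[N/4,N/2]$ be resonant. Since $|j-j'|\delta\le\frac12$, we have $4|j-j'|\delta\le|\Lambda_j-\Lambda_{j'}|\le2\epsilon$. Thus
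\[
|j-j'|\le\epsilon q_{k+1}\le100\,(R_k/K+q^2)\le N/12.
\]
So the resonant sites of $[N/4,N/2]$ lie in an interval of length $N/12$, and Step~2 applies.

\underline{Step 4}. Suppose $Kq^2<N<R_k$ and $\rho=1$. For $j\le N$ we have $|\Lambda_j-\Lambda_0|\le2\pi R_k\delta\le2\pi K\sqrt q\,t^q$. The set
\[
\E_k=\big\{x\in\T:|z^q-\Lambda_0|\le(200+2\pi K)\sqrt q\,t^q\big\}
\]
has the required measure. If $x\notin\E_k$, then by (\ref{eps}) no site $j\le N$ is resonant, and Step~2 applies again.
\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of (\ref{upperall})]
Let $n\le T$ and $\rho=1-1/T$. In Lemma~\ref{Resolvent} we have $|g_0|\le T$, and by Lemma~\ref{Weak} we have $Y_N\le T$. Cauchy's estimate in Lemma~\ref{Resolvent}(a), together with (\ref{psig}) and Lemma~\ref{Decay}(a), gives
\[
|(U^n\varphi_1)_{N+1}|\le\rho^{-T}\max_{|x|=\rho}|g_N|\le CT^4e^{-c_1\sqrt N},
\]
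unless $Kq_k^2<N<R_k$ for some $k$. In that case Lemma~\ref{Speed} applies as soon as $N\ge R_k(T)$. Therefore $|(U^n\varphi_1)_{N+1}|\le Ce^{-c\sqrt N}$ for all $N\ge N_0$, where $N_0=C(\ln T)^2+\sup_kR_k(T)$. It follows that $\M_m(n)\le CN_0^m$.
\end{proof}

\begin{proof}[Proof of pure point spectrum and of (\ref{upperae})]
We reprove the first assertion because we need to identify the eigenvectors. Let
\[
\mathcal Y_j=\{x\in\T:Y_j(x)>e^{c_1\sqrt j/6}\}.
\]
By Lemma~\ref{Weak}, $|\mathcal Y_j|\le4j^2e^{-c_1\sqrt j/6}$. By the Borel--Cantelli lemma and Lemma~\ref{Decay}(b), there is a set $\Omega\subset\T$ of full measure on which the Weyl solution is defined and square summable.

On $\T$ the quantity $J_j$ does not depend on $j$, by (\ref{current}). So it vanishes on $\Omega$, which means that $|G|=1$ there. By Lemma~\ref{Resolvent}(b), each $\mu_\lambda$ is then singular, and it is carried by the points at which $H_\lambda$ tends radially to infinity. Also by Lemma~\ref{Resolvent}(b), $\mu_\lambda(\Omega)=1$ for a.e.\ $\lambda$. For such $\lambda$, the measure $\mu_\lambda$ is carried by the set $\{x\in\Omega:e^{i\lambda}G(x)=1\}$.

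At each point of this set the Weyl solution satisfies the boundary condition, so it is an eigenvector. Call it $u^x$, normalized by $u_1^x=1$. By (\ref{transfer}), an eigenvector is determined by its first component, so eigenvalues are simple. The set is thus countable, and
\begin{equation}\label{expansion}
\varphi_1=\sum_x\mu_\lambda(\{x\})\,u^x,\qquad|u^x_{j+1}|\le|g_j/g_0|.
\end{equation}
Since $\varphi_1$ is cyclic \cite[Lemma~1]{dOS}, the spectrum is pure point. (Cyclicity depends only on the band structure of $U$, and holds for every $\lambda$.)

By Lemma~\ref{Resolvent}(b), the sum
\[
\sum_k\frac{\mu_\lambda(\E_k)}{q_kt^{q_k}}+\sum_je^{c_1\sqrt j/12}\mu_\lambda(\mathcal Y_j)
\]
has finite integral over $\lambda$. Fix $\lambda$ for which it is finite and (\ref{expansion}) holds. For $N\ge1$ let
\[
\mathcal F_N=\bigcup_{j\ge N}\mathcal Y_j\ \cup\bigcup_{k:\,R_k>N}\E_k.
\]
If $x\in\Omega\setminus\mathcal F_N$, then Lemma~\ref{Decay}(b) gives $|g_j/g_0|\le Ce^{-c_1\sqrt j/2}$ for all $j\ge N$. Split the sum in (\ref{expansion}) according to whether $x\in\mathcal F_N$. The part with $x\in\mathcal F_N$ has squared norm $\mu_\lambda(\mathcal F_N)$ at all times. Hence, for all $n$,
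\[
\|P_{>N}U^n\varphi_1\|^2\le2\mu_\lambda(\mathcal F_N)+Ce^{-c\sqrt N}
\le C_\lambda\Big(e^{-c\sqrt N}+\sum_{k:\,R_k>N}q_kt^{q_k}\Big).
\]
The terms with $Kq_k^2>N$ add up to at most $Ce^{-c\sqrt N}$. If one of the other indices $k$ has $R_k(n)\le N$, then Lemma~\ref{Speed} bounds the left side by $Ce^{-c\sqrt N}$. So in all cases
\[
\|P_{>N}U^n\varphi_1\|^2\le C_\lambda\Big(e^{-c\sqrt N}+\sum_{k:\,R_k(n)>N}q_kt^{q_k}\Big).
\]
Multiply by $N^{m-1}$ and sum over $N\ge1$ to obtain
\[
\M_m(n)\le C_\lambda\Big(1+\sum_kq_kt^{q_k}R_k(n)^m\Big).
\]
Since $\sum_k1/q_k<\infty$, this implies (\ref{upperae}).
\end{proof}

\section{Energy Instability}\label{InstabilitySection}

Put $\Pi(N,T)=\max_{0\le n\le T}\|P_{\ge N}U^n\varphi_1\|^2$, so that $\M_m^*(T)\ge N^m\,\Pi(N,T)$. By Lemma~\ref{Resolvent} and Parseval's identity, for $\frac12\le\rho<1$,
\begin{equation}\label{Parseval}
\int_{|x|=\rho}J_N\le4\eta\sum_{n\ge0}\rho^{2n}\|P_{\ge N}U^n\varphi_1\|^2\le4\,\Pi(N,T)+4e^{-2\eta T}.
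\end{equation}
We shall bound $J_N$ from below near the centers of the spectral bands of the periodic approximation. For fixed $k$ let
\[
\B(a)=\{x\in\D:|1-x^q|\le a\,t^q\}.
\]
This set is invariant under multiplication by $Q_0$.

\subsection{The Periodic Operator}
The function $G^0$ is constructed in the same way as $G$. The point $G^0(x)$ is fixed by the M\"obius map
\[
\Phi^0=\Phi_x\circ\Phi_{Q_0x}\circ\cdots\circ\Phi_{Q_0^{q-1}x},
\]
whose matrix is $B^0_q(x)$. Let $\sigma$ be the derivative of $\Phi^0$ at this point, and let $\xi_j=G^0(Q_0^jx)$.

\begin{Lemma}\label{Periodic}
For $x\in\B(\frac14)$ one has $|1+\sigma|\le\frac13$ and
\begin{equation}\label{sums}
\sum_{j=0}^{q-1}\frac1{1-|\xi_j|^2}\asymp q\,t^{-q},\qquad\sum_{j=0}^{q-1}\big(1-|\xi_j|^2\big)\ge c.
\end{equation}
\end{Lemma}
\begin{proof}
The multiplier of a M\"obius map satisfies $\sigma+2+\sigma^{-1}=\tr^2/\det$. By (\ref{trace}),
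\[
\frac{(1+\sigma)^2}{\sigma}=-t^{-2q}\,\frac{(1-x^q)^2}{x^q}.
\]
Since $|\sigma|<1$ and $|x|^q\ge\frac34$, we get $|1+\sigma|^2\le\frac1{12}$.

Write $-\sigma=e^{2\kappa}$ and $x^q=e^{2s}$ with $|\kappa|,|s|\le\frac14$. The identity becomes $\sinh\kappa=\pm t^{-q}\sinh s$. Taking real parts,
\[
|\sinh\Rem\kappa|\,\cos\Imm\kappa=t^{-q}\,|\sinh\Rem s|\,\cos\Imm s.
\]
Hence $1-|\sigma|\asymp-\ln|\sigma|\asymp q\,t^{-q}\eta$. By the chain rule, $|\sigma|=\prod_{j<q}\chi(\xi_j)$. So
\[
1-|\sigma|\le\sum_{j<q}\big(1-\chi(\xi_j)\big)\le-\ln|\sigma|,
\]
and (\ref{chi}) gives the first estimate in (\ref{sums}).

For the second we may assume that all $|\xi_j|\ge(1+r)/2$. Since $\xi_q=\xi_0$, the chain rule gives
\[
\sigma=\prod_{j=0}^{q-1}\frac{\xi_jA'(\xi_j)}{A(\xi_j)}=\prod_{j=0}^{q-1}\frac{t^2}{(1-r\xi_j)(1-r/\xi_j)}.
\]
The function $(1-r\xi)(1-r/\xi)$ is positive on $\T$, and it is smooth and nonzero on the annulus $(1+r)/2\le|\xi|\le1$. So the $j$-th factor has argument at most $C(1-|\xi_j|)$ in modulus. As $\Rem\sigma<0$, these bounds add up to at least $\pi/2$.
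\end{proof}

\subsection{Variation of $\beta$}\label{Variation}
Let $d(\xi,\xi')=|\xi-\xi'|/|1-\bar\xi\xi'|$ be the pseudohyperbolic distance. If $d(\xi,\xi')\le\frac12$, then $1-|\xi|^2$ and $1-|\xi'|^2$ differ by a factor of at most $3$. We use the Schwarz--Pick lemma in the polydisk: every holomorphic $\Theta:\D^n\to\D$ satisfies $d(\Theta(a),\Theta(a'))\le\max_id(a_i,a_i')$.

\begin{Lemma}\label{Compare}
Let $x\in\B(\frac14)$ and $\eta\ge20\delta$. Then $d(G(x),G^0(x))\le\frac12$, and
\begin{equation}\label{block}
\sum_{j=0}^{q-1}\frac1{1-|G(Q^jx)|^2}\le Cq\,t^{-q}.
\end{equation}
\end{Lemma}
\begin{proof}
For $0\le j\le q$ we have $|Q^j-Q_0^j|\le2\pi\delta$, so $d(Q^jx,Q_0^jx)\le\pi\delta/\eta$. Therefore
\begin{equation}\label{Pick}
d\big(G(Q^jx),G(Q_0^jx)\big)\le\pi\delta/\eta.
\end{equation}
Consider $\Theta(a_0,\dots,a_{q-1},\xi)=\Phi_{a_0}\circ\cdots\circ\Phi_{a_{q-1}}(\xi)$. At the point $a_j=Q^jx$, $\xi=G(Q^qx)$, its value is $G(x)$, by (\ref{Schur}). At the point $a_j=Q_0^jx$, $\xi=G(x)$, its value is $\Phi^0(G(x))$. Hence
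\[
d\big(G(x),\Phi^0(G(x))\big)\le\pi\delta/\eta.
\]

Conjugate $\Phi^0$ by an automorphism of $\D$ that sends $G^0(x)$ to $0$. The result is a self-map of $\D$ of the form $\xi\mapsto\xi'=\sigma\xi/(1-a\xi)$, so $|a|\le1-|\sigma|\le\frac13$. Since $|1-\sigma|\ge\frac53$,
\[
d(\xi,\xi')\ge\frac{|\xi-\xi'|}2=\frac{|\xi|}2\,\frac{|1-\sigma-a\xi|}{|1-a\xi|}\ge\frac{|\xi|}2.
\]
Thus $d(G(x),G^0(x))\le2\pi\delta/\eta\le\frac12$. Apply this at each point $Q_0^jx$. Together with (\ref{Pick}) and (\ref{sums}), it gives (\ref{block}).
\end{proof}

\begin{Lemma}\label{Transport}
There is $c_0\in(0,\frac1{16})$ such that, if $\eta\ge20\delta$ and $q\le N\le c_0t^q/\eta$, then for every $\lambda$
\[
\int_{|x|=\rho}J_N\ \ge\ \frac12\int_{\{|x|=\rho\}\cap\B(\frac18)}H_\lambda\ \ge\ c\,\frac{t^q}q.
\]
\end{Lemma}
\begin{proof}
Let $x\in\B(\frac18)$ with $|x|=\rho$. For $0\le j\le N$ we have $|Q^{jq}-1|\le2\pi N\delta\le t^q/8$, so $Q^jx\in\B(\frac14)$. Cover $[0,N)$ by at most $2N/q$ blocks of length $q$, and apply (\ref{block}) to each. By (\ref{chi}),
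\[
\sum_{j<N}\big(1-\chi(G(Q^jx))\big)\le C\eta Nt^{-q}\le\frac12
\]
if $c_0$ is small. Lemma~\ref{Resolvent}(c) now gives $J_N\ge\frac12H_\lambda(x)$, which proves the first inequality.

Since $q\eta\le t^q/16$, the set $\{|x|=\rho\}\cap\B(\frac18)$ has measure at least $c\,t^q$. On it, by Lemma~\ref{Compare},
\[
H_\lambda\ge\tfrac14(1-|G|^2)\ge\tfrac1{12}(1-|G^0|^2).
\]
The set is invariant under $Q_0$. Averaging over the $q$ rotations and using the second estimate in (\ref{sums}), we obtain the second inequality.
\end{proof}

\begin{proof}[Proof of (\ref{lower})]
Fix $k$. Since $\M_m^*$ is nondecreasing, we may assume $T\le q_{k+1}$. Put
\begin{equation}\label{choice}
\eta=K_1q/T,\qquad N=\lfloor c_0t^q/\eta\rfloor,
\end{equation}
where $K_1\ge20$ is a large constant. Then $\eta\ge20\delta$. If $N\ge q$, then (\ref{Parseval}) and Lemma~\ref{Transport} give
\[
\Pi(N,T)\ge c\,\frac{t^q}q-e^{-2K_1q}\ge\frac c2\,\frac{t^q}q,
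\]
provided $K_1$ is large enough, independently of $k$. Hence $\M^*_m(T)\ge c\,(t^q/q)(t^qT/q)^m$, as claimed. If $N<q$, then $t^qT\le Cq^2$, and so $q^{-m-1}t^q\ell_k(T)^m\le C$. In this case the claim follows from $\M_m\ge1$. Theorem~\ref{Quant} is now proved.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}(i),(ii) and Corollary~\ref{Cor}}
For $a>0$ and $s\in\R$ let
\[
W(T)=1+\sup_kq_k^s\,t^{aq_k}\min(T,q_{k+1})^m.
\]
We claim that $\limsup_T\ln W(T)/\ln T=(m-aL/b)_+$, and that $W$ is bounded if $mb<aL$.

For the lower bound, take $T=q_{k+1}$ along a subsequence that realizes $b$. The upper bound is clear if $b=\infty$. Otherwise let $b'>b$ and $0<a'<a$. Then $q_{k+1}\le Ce^{b'q_k}$, so
\[
q_k^s\,t^{aq_k}\le C\min(T,q_{k+1})^{-a'L/b'},
\]
with $C$ independent of $k$ and $T$. Thus $W(T)\le CT^{(m-a'L/b')_+}$, which proves the claim.

Replacing $\M_m$ by $\M_m^*$ does not change $\Gamma_m$. So (i) and (ii) follow from Theorem~\ref{Quant} and the claim with $a=m+1$ and $a=m$. For the last sentence of (ii), note that $mb<(m+1)L$ for all $m$ if $b\le L$. If $b>L$, then $\Gamma_m>0$ for large $m$.

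We turn to the corollary. By (\ref{lower}),
\[
\M_2^*(q_{k+1})/F(q_{k+1})\ge c\,q_k^{-3}t^{3q_k}\ln q_{k+1},
\]
and this is unbounded if $b^*>3L$. Since $F$ is increasing, (\ref{dOSbound}) follows. Now let $b^*<3L$. For $m=2$, the $k$-th term in (\ref{upperae}) divided by $F(T)$ is at most $q_k^4t^{3q_k}\ln(2+q_{k+1})$, for all $T$. This bound tends to $0$ as $k\to\infty$. For each fixed $k$, the quotient tends to $0$ as $T\to\infty$. Hence $\M_2^*(T)/F(T)\to0$ for a.e.\ $\lambda$. \qed

\subsection{Proof of Theorem~\ref{Main}(iii)}
We use the following theorem of Avila and Krikorian \cite[Section~1.1]{AK}. Let $\mathcal A:\R/\Z\to\mathrm{SL}(2,\R)$ be smooth, and suppose that for every nonzero $y\in\R^2$ the argument of $\mathcal A(s)y$ has nonvanishing derivative in $s$. Then the projective action of $\mathcal A$ over any irrational rotation is minimal.

Consider the map
\[
\tau(x,\xi)=\big(Q^{-1}x,\ Q^{-1}xA(\xi)\big),
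\]
which is continuous on $\overline\D^2$ and preserves $(\T)^2$. For $x=e^{4\pi is}$, the matrix $B(Q^{-1}x)$ is a scalar multiple of
\[
\mathrm{diag}\big(e^{2\pi i(s+\beta)},e^{-2\pi i(s+\beta)}\big)\cdot iB(1)\in\mathrm{SU}(1,1).
\]
After a Cayley transform, this is a rotation with angle linear in $s$ times a constant matrix, so the theorem applies. On $(\T)^2$, the map $\tau$ is a factor of the projective action over $s\mapsto s+\beta$. It is therefore minimal.

If $b\le L$, both sides of (\ref{exponents}) vanish. So let $b>L$, and restrict $k$ to a subsequence that realizes $b$. Then $\delta\le t^qe^{-cq}$ for large $k$. Let $T=q_{k+1}$, and let $\eta$ and $N=N_k$ be as in (\ref{choice}). We claim that every open interval $I\subset[0,2\pi)$ contains, for all large $k$, a point $\lambda$ with
\begin{equation}\label{generic}
\Pi(N_k,q_{k+1})>q_k^{-4}.
\end{equation}

Put $\eta_0=t^q/q^3$. For large $k$ we have $20\delta\le\eta\le\eta_0/2$ and $N_k\ge q$. Apply the first estimate in (\ref{sums}) at the point $1-\eta_0$, and then Lemma~\ref{Compare}. This gives a point $y$ with
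\[
y^q=(1-\eta_0)^q,\qquad1-|G(y)|^2\le Ct^q.
\]
By minimality and compactness, there is $j_I$ such that every orbit of $\tau$ in $(\T)^2$ enters, within $j_I$ steps, the set where $\xi=e^{-i\lambda}$ with $\lambda$ in the middle third of $I$. By (\ref{Schur}), $\tau^j(y,G(y))=(Q^{-j}y,G(Q^{-j}y))$. As $k\to\infty$, the distance from $(y,G(y))$ to $(\T)^2$ tends to $0$. So, by uniform continuity, for large $k$ there are $j\le j_I$ and $\lambda\in I$ such that $y'=Q^{-j}y$ satisfies $e^{i\lambda}G(y')>0$.

Each step of $\tau$ multiplies $1-|\xi|^2$ by at most $C$ and adds at most $2\eta_0$. Hence $1-|G(y')|\le C_It^q$, and so
\[
H_\lambda(y')\ge c_I\,t^{-q}.
\]
Also $|1-y'^q|\le q\eta_0+2\pi j_I\delta\le t^q/16$ for large $k$.

Represent $H_\lambda(y')$ by the Poisson formula on the circle $|x|=\rho=1-\eta$, where $H_\lambda$ has mean $H_\lambda(0)=1$. Outside $\B(\frac18)$ we have $|x-y'|\ge t^q/(16q)$, so the Poisson kernel is at most $512\,t^{-q}/q$ there. For large $k$, this part contributes less than half of $H_\lambda(y')$. The kernel is at most $4/\eta_0$ everywhere. Therefore
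\[
\int_{\{|x|=\rho\}\cap\B(\frac18)}H_\lambda\ \ge\ \frac{\eta_0}8\,c_I\,t^{-q}=\frac{c_I}{8q^3}.
\]
Now Lemma~\ref{Transport} and (\ref{Parseval}) give (\ref{generic}) for large $k$.

For each $k$, condition (\ref{generic}) is open in $\lambda$. So the set of $\lambda$ that satisfy it for infinitely many $k$ is a dense $G_\delta$. For such $\lambda$ and every $m>0$, along these $k$,
\[
\M_m^*(q_{k+1})\ge c\,q_k^{-4}\big(t^{q_k}q_{k+1}/q_k\big)^m=q_{k+1}^{\,m(1-L/b)+o(1)}.
\]
Together with (i), this proves (iii). \qed

\end{document}
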